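\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Electromagnetic quasinormal modes determine the charges and couplings of dyonic AdS black holes with quasi-topological electromagnetism in Horndeski gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasinormal modes of dyonic AdS black holes with quasi-topological electromagnetism in the Horndeski theory that describes Einstein-Gauss-Bonnet gravity at $D\to4$. An earlier WKB calculation for a probe field suggested that the modes can hardly tell electric from magnetic charge. We derive the exact odd-parity equations, in which two photons couple to each other and to the graviton, and impose reflecting conditions at the AdS boundary. All modes decay when the graviton has no ghost or gradient instability. Our main result is a global uniqueness theorem. At any single multipole, the two spectra that belong to the two reflecting conditions on one gauge field determine the mass, the AdS radius, the Gauss-Bonnet coupling and the square of each charge. They also determine the quasi-topological coupling if both charges are nonzero. In a given theory, the standard dipole spectrum alone gives the difference of the squared charges through a product formula.
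\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole rings down at discrete complex frequencies, its quasinormal modes. Black hole spectroscopy relies on these frequencies identifying the black hole, and dyonic black holes test this expectation. In asymptotically flat Einstein-Maxwell theory, duality makes the frequencies independent of how the total charge is divided between its electric and magnetic parts \cite{Per,DFT1}. With an axion or nonlinear electrodynamics, numerical work finds that they do depend on this division \cite{DFT2,ZDT}. Dependence does not imply that the charges can be recovered, particularly when the mass and the couplings are unknown as well. Rigorous recovery results for black hole parameters, such as Refs.~\cite{UW,Li}, concern a single scalar wave equation.

Quasi-topological electromagnetism adds the square of a topological density to the Maxwell Lagrangian \cite{LMLL,CGOP}. Sekhmani and Gogoi \cite{SG} coupled its two-field version to the Horndeski theory that L\"u and Pang \cite{LP} obtained as the $D\to4$ limit of Einstein-Gauss-Bonnet (EGB) gravity. They found an exact dyonic AdS black hole and computed WKB frequencies of a probe Maxwell field on it. The two charges had similar effects, which led them to doubt that the modes could reveal the type of charge. A probe, however, misses the mixing with gravity and the nonlinear interaction. The outgoing condition behind the WKB formula is also unavailable in AdS, where infinity lies at a finite tortoise distance.

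Here we treat the coupled problem without approximation and reach the opposite conclusion. We prove that two spectra at any one multipole determine $M$, $\ell$, $\alpha$, $q_e^2$ and $q_m^2$, and also $\beta$ if $q_eq_m\neq0$. No smallness or genericity assumption is made, and the spectra depend on no other data. To our knowledge this is the first global uniqueness theorem for coupled gravitational and electromagnetic quasinormal modes.

Several of our tools are known. The use of two spectra goes back to Borg \cite{Borg}. Hadamard factorization is standard in inverse resonance problems \cite{Kor,BW}. For a single field on an AdS black hole it gives the thermal product formula of Dodelson, Iossa, Karlsson and Zhiboedov \cite{DIKZ}, who also related the modes to the high-frequency expansion; see Ref.~\cite{AIKW} for recent progress. The gravitational part of our quadratic action is taken from Ref.~\cite{KMS}, and perturbations with one electric field were treated in Ref.~\cite{KT}. The new ingredients are the coupled equations for this black hole and an expansion that yields its parameters one at a time.

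Section \ref{sec2} presents the solution and Sec.~\ref{sec3} its mass and temperature. Section \ref{sec4} derives the perturbation equations and proves the results. We conclude in Sec.~\ref{sec5}.

\section{The black hole solution}\label{sec2}

The theory contains a scalar $\phi$ and two field strengths $F=dA$ and $H=dB$. Its action is \cite{LP,SG}
\begin{align}
S&=\frac1{16\pi}\int d^4x\sqrt{-g}\Big[R+\frac6{\ell^2}+\alpha\mathcal L_\phi-\frac14F^2-\frac14H^2+\frac b2\Big(\frac14\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}H_{\rho\sigma}\Big)^2\Big],\\
\mathcal L_\phi&=\phi R^2_{\rm GB}+4G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi-4(\partial\phi)^2\Box\phi+2(\partial\phi)^4-\lambda_0e^{-2\phi}\big[2R+12(\partial\phi)^2+6\lambda_0e^{-2\phi}\big].
\end{align}
Here $b=32\beta$, and $\lambda_0$ is the curvature of the internal space used in taking $D\to4$. We assume $\beta\ge0$ and $0\le\alpha<\ell^2/4$. Formulas at $\alpha=0$ are understood as limits.

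Set $u=1/r$, and let subscripts $r$ and $u$ on functions denote derivatives. The solution of Ref.~\cite{SG} has $ds^2=-fdt^2+dr^2/f+r^2d\Omega^2$, an electric field $F$ of charge $q_e$ and a magnetic field $H$ of charge $q_m$. We write it as
\begin{align}
U&\equiv\frac f{r^2}=u^2+\frac{1-W}{2\alpha},&W^2&=W_0^2+4\alpha u^3m(u),& W_0&=\sqrt{1-4\alpha/\ell^2},\label{UW}\\
m(u)&=2M-\frac14\int_0^u\rho(v)\,dv,&\rho(u)&=q_m^2+\frac{q_e^2}{1+bq_m^2u^4},&&\label{mrho}
\end{align}
with $W>0$. The effective AdS radius $L$ is defined by $U(0)=L^{-2}$, so that
\begin{equation}
W_0=1-2\alpha/L^2,\qquad \ell^{-2}=L^{-2}-\alpha L^{-4}.\label{Lell}
\end{equation}
At $\beta=0$ the metric depends on the charges only through $q_e^2+q_m^2$. For any $\beta$, exchanging them changes $f$ no earlier than at order $r^{-10}$. This accounts for the similarity seen by a probe.

The scalar obeys \cite{LP}
\begin{equation}
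(r\phi_r-1)^2f=1+\lambda_0r^2e^{-2\phi}.\label{con}
\end{equation}
The gauge fields do not alter this equation, because their stress tensor has $T^t_t=T^r_r$. For $\lambda_0<0$, the family of solutions in Ref.~\cite{LP} has a member that is analytic at the horizon $r_+=1/u_+$,
\begin{equation}
e^\phi=\sqrt{-\lambda_0}\;r\cosh\psi,\qquad \psi=\int_u^{u_+}\frac{dv}{\sqrt{U(v)}}.\label{reg}
\end{equation}
We use this profile for multipoles $l\ge2$. Our dipole results hold for every $\lambda_0$ and every solution of Eq.~\eqref{con}.

It is convenient to make both fields electric. Introduce an auxiliary scalar $\chi$ and write the quartic term as $\chi F\wedge H$ with the potential $\chi^2/2b$. Impose $dH=0$ by adding $dC\wedge H$. The equation for $H$ is then ${*H}=dC+\chi F$, and eliminating $H$ leaves
\begin{equation}
\mathcal L_{\rm em}=-\frac14K_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-\frac{\chi^2}{2b},\qquad
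K=\begin{pmatrix}1+\chi^2&\chi\\ \chi&1\end{pmatrix},\qquad (A^1,A^2)=(A,C).\label{dual}
\end{equation}
The Gauss laws are $r^2K_{IJ}F^J_{tr}=q_I$ with $q=(q_e,q_m)$. The equation for $\chi$ is $\chi=bu^4q_m(q_e-\chi q_m)$, which gives
\begin{equation}
\chi=\frac{bq_eq_mu^4}{1+bq_m^2u^4},\qquad \tilde q\equiv q_e-\chi q_m=\frac{q_e}{1+bq_m^2u^4}.
\end{equation}
For $b=0$ one simply sets $\chi=0$.

\section{Thermodynamical properties of the black hole}\label{sec3}

The event horizon is the smallest positive zero $u_+$ of $U$. There $W=1+2\alpha u_+^2$, and Eq.~\eqref{UW} fixes the mass through
\begin{equation}
m(u_+)=r_++\frac\alpha{r_+}+\frac{r_+^3}{\ell^2}.
\end{equation}
Since $m$ is nonincreasing, it follows that
\begin{equation}
M>0,\qquad m\ge r_+,\qquad W\ge W_0>0\qquad(0\le u\le u_+).\label{pos}
\end{equation}
The surface gravity is $\kappa=-U_u(u_+)/2$, and the temperature is
\begin{equation}
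T=\frac\kappa{2\pi}=\frac{r_+^2-\alpha+3r_+^4/\ell^2-\rho(u_+)/4}{4\pi r_+(r_+^2+2\alpha)}.
\end{equation}
We assume $T>0$ throughout. We measure tortoise distance from the AdS boundary by $x=\int_r^\infty dr/f$, which ranges over $(0,\infty)$. A prime denotes $d/dx$, so $u'=U$. The variable $z=e^{-2\kappa x}$ is an analytic coordinate near the horizon.

\section{Electromagnetic quasinormal modes}\label{sec4}

\subsection{Coupled perturbation equations}

By spherical symmetry it suffices to use $Y=P_l(\cos\theta)$. Put $\lambda=l(l+1)$ and $\mu^2=\lambda-2$. In the Regge-Wheeler gauge, the general odd-parity perturbation is obtained by replacing $d\varphi$ with $d\varphi+k$ in the metric and setting
\begin{equation}
k=(k_tdt+k_rdr)\frac{\partial_\theta Y}{\sin\theta},\qquad \delta A^I=a^I\sin\theta\,\partial_\theta Y\,(d\varphi+k).\label{ans}
\end{equation}
The functions $k_t,k_r,a^I$ depend on $t$ and $r$, and we write $\Sigma=\partial_tk_r-\partial_rk_t$. The scalars $\phi$ and $\chi$ have no odd perturbations.

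Kobayashi, Motohashi and Suyama give the quadratic odd-parity action of any Horndeski theory without using the background equations (Eqs.~(13)--(20) of Ref.~\cite{KMS}). Their variables are $h_0=-r^2k_t$ and $h_1=-r^2k_r$. After removing the factor $2\pi\lambda/(2l+1)$, their Lagrangian is
\begin{equation}
\mathcal L_g=r^4\mathcal H\Sigma^2+\mu^2r^2\Big(\frac{\mathcal F}fk_t^2-f\mathcal Gk_r^2\Big)+c_t(r)k_t^2+c_r(r)k_r^2,
\end{equation}
where $c_t$ and $c_r$ do not depend on $l$. Our parametrization adds the second-order piece $r^2\sin^2\theta\,k^2$ to the metric, which shifts $c_t$ and $c_r$ by $l$-independent amounts. The shifted coefficients vanish. Indeed, at $l=1$ the change $k\to k+d\xi(t,r)$ is a diffeomorphism and must leave the action invariant.

In our theory $G_4=1+4\alpha X-2\alpha\lambda_0e^{-2\phi}$ and $G_5=-4\alpha\ln|X|$, with $X=-f\phi_r^2/2$. The three coefficients, normalized to one half of those in Ref.~\cite{KMS}, are
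\begin{align}
\mathcal H&=1+2\alpha\big(f\phi_r^2-2f\phi_r/r-\lambda_0e^{-2\phi}\big),\qquad \mathcal G=\mathcal H+2\alpha\phi_r(2f/r-f_r),\nonumber\\
\mathcal F&=1-2\alpha\big(f\phi_r^2+f_r\phi_r+2f\phi_{rr}+\lambda_0e^{-2\phi}\big).
\end{align}
Equation \eqref{con} reduces the first to $\mathcal H=W$. For the profile \eqref{reg}, the derivative of Eq.~\eqref{con} gives $\mathcal F=(r\mathcal H)_r$, and $\phi_r=u+u^2\tanh\psi/\sqrt U$. Hence
\begin{equation}
\mathcal H=W,\qquad \mathcal F=W-uW_u,\qquad \mathcal G=\mathcal F+4\alpha u^2\Big(1+\frac{U_u\tanh\psi}{2\sqrt U}\Big).\label{FGH}
\end{equation}
These functions are analytic on $[0,u_+]$. The ratio $n=\mathcal F/\mathcal G$ equals one at both ends, so the graviton sees the same horizon as the photons. For a profile with divergent $\phi_r(r_+)$, $\mathcal G$ diverges at the horizon; see Ref.~\cite{LNR} for the resulting difficulty with ingoing modes.

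For the gauge fields, write $\delta A^I=\mathsf a^I(d\varphi+k)$, so that $\delta F^I=d\mathsf a^I\wedge(d\varphi+k)+\mathsf a^Idk$. The first term gives the usual Maxwell action, because $d\varphi+k$ is orthogonal to $dt$, $dr$ and $d\theta$. The second contributes only through its product with the background electric field. With the same factor removed, the total Lagrangian is
\begin{equation}
\mathcal L=r^4W\Sigma^2+2\Sigma\,q\!\cdot\!a+\mu^2r^2\Big(\frac{\mathcal F}fk_t^2-f\mathcal Gk_r^2\Big)+\frac1f\partial_ta^TK\partial_ta-f\,\partial_ra^TK\partial_ra-\frac\lambda{r^2}a^TKa.
\end{equation}
Define $\Pi=r^4W\Sigma+q\cdot a$. Varying $k_t$ and $k_r$ gives
\begin{equation}
\mu^2r^2\mathcal Fk_t=-f\,\partial_r\Pi,\qquad \mu^2r^2f\mathcal Gk_r=-\partial_t\Pi.\label{kPi}
\end{equation}
For $l=1$, $\Pi$ is a constant that describes slow rotation, and we set it to zero. For $l\ge2$, substituting Eq.~\eqref{kPi} into the definition of $\Pi$ gives its wave equation.

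Now take time dependence $e^{-i\omega t}$ and introduce
\begin{equation}
y_1=a^1,\qquad y_2=a^2+\chi a^1,\qquad y_3=\frac{w\Pi}\mu,\qquad w=\frac u{\sqrt{\mathcal F}}.
\end{equation}
With $\pi_2=y_2'-\chi'y_1$ and $\Theta=u\tilde qy_1+uq_my_2-\mu\sqrt{\mathcal F}y_3$, the equations become
\begin{subequations}\label{sys}
\begin{align}
-y_1''-\chi'\pi_2+\lambda Uy_1+\frac UWu\tilde q\,\Theta&=\omega^2y_1,\\
-\pi_2'+\lambda Uy_2+\frac UWuq_m\Theta&=\omega^2y_2,\\
-y_3''+\frac{w''}wy_3-\frac UW\mu\sqrt{\mathcal F}\,\Theta&=\omega^2n\,y_3.
\end{align}
\end{subequations}
For $l=1$, the variable $y_3$ and the third equation are absent. The function $w''/w$ is analytic at $x=0$, where it equals $2/L^2$. The left-hand sides are the Euler-Lagrange expressions of
\begin{equation}
\mathcal E[y]=\int_0^\infty\!\Big\{|y_1'|^2+|\pi_2|^2+w^2|(y_3/w)'|^2+\lambda U\big(|y_1|^2+|y_2|^2\big)+\frac UW|\Theta|^2\Big\}dx.\label{form}
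\end{equation}
The probe equation of Ref.~\cite{SG}, with potential $\lambda U$, is recovered at $\beta=0$ for the combination $q_my_1-q_ey_2$.

\subsection{Admissible backgrounds}

For $l\ge2$ we call a background \emph{admissible} if it has the scalar \eqref{reg} and $\mathcal F,\mathcal G>0$ on $[0,u_+]$. These inequalities are the usual conditions that exclude ghost and gradient instabilities \cite{KMS}. For $l=1$ every background is admissible.

The conditions are easy to test when $q_e^2+q_m^2\le r_+^2$. At $\alpha=0$ they always hold, so let $\alpha>0$. By Eq.~\eqref{pos}, $\vartheta=u\rho/4m$ lies in $[0,1/4]$. The function $\varsigma=u^3m$ satisfies $\varsigma_u=u^2m(3-\vartheta)$, and $\rho_u\le0$ implies $\varsigma_{uu}\ge6um(1-\vartheta)$. Since $W^2\ge4\alpha\varsigma$,
\begin{equation}
W^3W_{uu}=2\alpha\big(W^2\varsigma_{uu}-2\alpha\varsigma_u^2\big)\ge4\alpha^2u^4m^2(3-6\vartheta-\vartheta^2)\ge0.
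\end{equation}
Thus $\mathcal F_u=-uW_{uu}\le0$. Next, $\mathcal G-\mathcal F$ has the sign of $Z=\sqrt U\cosh\psi+\frac12U_u\sinh\psi$. We have $Z(u_+)=0$ and $Z_u=-W_{uu}\sinh\psi/4\alpha\le0$, so $Z\ge0$. Therefore $\mathcal G\ge\mathcal F\ge\mathcal F(u_+)$. Finally, $2W\mathcal F=3W_0^2-W^2+\alpha u^4\rho$. In this range of charges, the background is therefore admissible if and only if
\begin{equation}
\Big(1+\frac{2\alpha}{r_+^2}\Big)^2<3W_0^2+\frac{\alpha\rho(u_+)}{r_+^4}.\label{crit}
\end{equation}
The parameters tabulated in Ref.~\cite{SG} are $M=1$, $\alpha=0.4$, $\ell^2=150$, $q_m=0.6$ and $q_e\le0.09$. They give $f(1.6)<0$, hence $r_+>1.6$, and they satisfy Eq.~\eqref{crit}.

\subsection{Boundary conditions and the spectra}

At the horizon we require $e^{-i\omega x}y$ to be analytic in $z$, which is regularity in ingoing coordinates \cite{HH}. At the AdS boundary we keep the metric and $A$ fixed. Since $\mu k_t=wy_3'-w'y_3$, this means
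\begin{equation}
y_1(0)=y_3(0)=0.
\end{equation}
A Maxwell field in AdS admits two basic reflecting conditions \cite{WHS}, and we consider both for $H$:
\begin{equation}
({\rm N})\quad y_2'(0)=0,\qquad\qquad({\rm D})\quad y_2(0)=0.
\end{equation}
Condition N says that the pull-back of $\delta H$ to the boundary vanishes, so it is the standard condition that fixes $B$. Condition D fixes the dual potential $C$.

The system \eqref{sys} has the form $y''=C_1y'+(C_0-\omega^2\mathcal N)y$ with $\mathcal N={\rm diag}(1,1,n)$. The matrices $C_0$, $C_1$ and $\mathcal N-1$ are analytic in $z$ and vanish at $z=0$. Let superscripts label their Taylor coefficients, and put $\nu=i\omega/\kappa$. The ingoing matrix solution $J=e^{i\omega x}\sum_{j\ge0}J_jz^j$, with $J_0=1$, is determined by
\begin{equation}
4\kappa^2j(j-\nu)J_j=\sum_{i<j}\big[\kappa(\nu-2i)C_1^{(j-i)}+C_0^{(j-i)}+\kappa^2\nu^2\mathcal N^{(j-i)}\big]J_i.\label{rec}
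\end{equation}
Each $J_j$ has at most simple poles, located at $\nu=1,\dots,j$.

Suppose that $\nu$ is at distance at least $1/2$ from the positive integers. Cauchy estimates then give, for some fixed $z_0\in(0,1)$,
\begin{equation}
j\|J_j\|\le A_\nu\sum_{i<j}z_0^{\,i-j}\|J_i\|,\qquad A_\nu={\rm const}\,(1+|\nu|)^\tau.
\end{equation}
Here $\tau=1$ for $l=1$, where $\mathcal N=1$, and $\tau=2$ otherwise. The series is therefore majorized by $(1-z/z_0)^{-A_\nu}$. Continuing the solution from $z=z_0/2$ to $x=0$ multiplies this bound by at most $e^{{\rm const}(1+|\nu|)}$, by Gronwall's inequality. By the maximum principle, $\hat J=J/\Gamma(1-\nu)$ and $\hat J'$ at $x=0$ are entire functions of $\omega$ of order at most $\tau$.

Define $\Delta_{\rm D}=\det\hat J(0)$. Define $\Delta_{\rm N}$ by replacing the second row of $\hat J(0)$ with that of $\hat J'(0)$. The zeros of these two entire functions are exactly the quasinormal frequencies. This is immediate unless $\nu$ is a positive integer $j$. In that case, let $R_j$ be the right-hand side of Eq.~\eqref{rec}. If $R_j$ is invertible, the columns of $\hat J$ still span the regular solutions. If it is not, both determinants vanish, and modes exist because the regular solutions outnumber the boundary conditions.

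We call the zeros, counted with multiplicity, the D and N spectra. The ratio of the determinants is the boundary response function
\begin{equation}
\mathcal M(\omega)=\frac{\Delta_{\rm N}}{\Delta_{\rm D}}=\big(J'J^{-1}\big)_{22}\Big|_{x=0}.\label{ratio}
\end{equation}

\subsection{Mode stability}

Let $y$ be a mode with ${\rm Im}\,\omega>0$. It decays exponentially in $x$, and integration by parts gives $\mathcal E[y]=\omega^2\int y^\dagger\mathcal Ny\,dx$. On an admissible background this forces $\omega^2\ge0$, a contradiction.

For real $\omega$, the flux ${\rm Im}(\bar y_1y_1'+\bar y_2\pi_2+\bar y_3y_3')$ is independent of $x$. It vanishes at $x=0$ and tends to $\omega|y(\infty)|^2$. If $\omega\ne0$, the ingoing amplitude is therefore zero, and so is $y$. If $\omega=0$, integration by parts gives $\mathcal E[y]=0$. Then $y_1=y_2=0$ and $\Theta=0$, so again $y=0$. We have proved the following.

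\medskip\noindent\textbf{Theorem 1.} \emph{On an admissible background, every frequency in the D and N spectra has ${\rm Im}\,\omega<0$, for every $l\ge1$.}

\subsection{High-frequency expansion}

Take $\omega=i\xi$ with $\xi>0$. The decaying solution with $y(0)=(0,1,0)$ minimizes the energy, and integration by parts gives
\begin{equation}
-\mathcal M(i\xi)=\min_{y(0)=(0,1,0)}\Big\{\mathcal E[y]+\xi^2\int_0^\infty y^\dagger\mathcal Ny\,dx\Big\}.\label{min}
\end{equation}
In this subsection we use units with $L=1$ and define
\begin{equation}
\hat M=\frac{2M}{W_0},\quad \hat q_{e,m}=\frac{q_{e,m}}{\sqrt{W_0}},\quad \hat Q^2=\hat q_e^2+\hat q_m^2,\quad \hat\alpha=\frac{2\alpha}{W_0},\quad \hat b=bW_0.\label{hat}
\end{equation}

Put $p=\sqrt{\xi^2+\lambda}$, $\varepsilon=1/p$ and $s=px$. After division by $p$, the functional in Eq.~\eqref{min} reduces at $\varepsilon=0$ to $\int(|\partial_sy|^2+|y|^2)ds$, with minimizer $y^{(0)}=(0,e^{-s},0)$. Its coefficients are powers of $\varepsilon$ times functions of $\varepsilon s$ that are bounded with all their derivatives. For small $\varepsilon$ it is uniformly coercive on $H^1_0(0,\infty)$, because $n$ has a positive lower bound.

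The Euler-Lagrange equation can be solved order by order in $\varepsilon$. Each correction is $e^{-s}$ times a polynomial that vanishes at $s=0$. Truncating at order $N$ leaves a residual of size $O(\varepsilon^{N+1})$ in $L^2$. By coercivity, the truncation is within $O(\varepsilon^{N+1})$ of the true minimizer in $H^1$. Ordinary perturbation theory therefore gives a true asymptotic expansion of the minimum.

Write $y=y^{(0)}+\eta$ with $\eta(0)=0$. Let $2\langle S,\eta\rangle$ and $\langle\eta,\mathcal A\eta\rangle$ be the parts of the functional that are linear and quadratic in $\eta$. Then
\begin{equation}
-\frac{\mathcal M}p=1+\varepsilon^2\int_0^\infty v(\varepsilon s)e^{-2s}ds-\langle S,\mathcal A^{-1}S\rangle,\qquad v=\lambda(U-1)+q_m^2\frac{Uu^2}W.\label{pert}
\end{equation}

To expand $v$, set $U=1+u^2-\delta$, so that $W=W_0(1+\hat\alpha\delta)$. Equation \eqref{UW} becomes $\delta+\frac12\hat\alpha\delta^2=\hat Mu^3-\frac14\hat Q^2u^4+O(u^8)$. Integrating $u'=U$ gives
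\begin{equation}
u=x+\tfrac13x^3-\tfrac14\hat Mx^4+\big(\tfrac2{15}+\tfrac1{20}\hat Q^2\big)x^5+O(x^6).
\end{equation}
Using $Uu^2=(u^3)'/3$, we find $v=\sum_{j\ge2}v_jx^j$ with
\begin{align}
v_2&=\lambda+\hat q_m^2,\qquad v_3=-\lambda\hat M,\qquad v_4=\lambda\big(\tfrac23+\tfrac14\hat Q^2\big)+\tfrac53\hat q_m^2,\nonumber\\
v_5&=-\tfrac12\hat M\big[3\lambda+(3+2\hat\alpha)\hat q_m^2\big],\nonumber\\
v_6&=\lambda\Big(\frac{17}{45}+\frac{13}{30}\hat Q^2+\frac{3+2\hat\alpha}4\hat M^2\Big)+\hat q_m^2\Big(\frac{77}{45}+\frac{7+5\hat\alpha}{20}\hat Q^2\Big).\label{vj}
\end{align}

The sources follow from Eq.~\eqref{form}, with $\chi'=4bq_eq_mx^3+\dots$ and $\mathcal F=W_0+O(x^3)$:
\begin{align}
S_1&=\varepsilon^4\hat q_e\hat q_m\big(s^2+4\hat bs^3\big)e^{-s}+O(\varepsilon^5),\qquad S_2=\varepsilon^4v_2s^2e^{-s}+O(\varepsilon^5),\nonumber\\
S_3&=-\varepsilon^3\mu\hat q_m\big(s+\tfrac43\varepsilon^2s^3\big)e^{-s}+O(\varepsilon^6).
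\end{align}
Equation \eqref{FGH} gives $n=1-2\hat\alpha x^2+O(x^3)$. The remaining graviton potential $w''/w+\mu^2U\mathcal F/W-\lambda n$ vanishes at $x=0$, because $\mu^2+2=\lambda$. Hence, order by order,
\begin{equation}
\mathcal A=-\partial_s^2+1-2\hat\alpha\varepsilon^2s^2\,{\rm diag}(0,0,1)+O(\varepsilon^3).
\end{equation}
The omitted terms in $S$ and $\mathcal A$ affect Eq.~\eqref{pert} only at $O(\varepsilon^9)$.

Let $G$ be the Dirichlet inverse of $-\partial_s^2+1$. Then $G(s^je^{-s})=g_j(s)e^{-s}$, where $2\partial_sg_j-\partial_s^2g_j=s^j$ and $g_j(0)=0$:
\begin{equation}
g_1=\tfrac14(s^2+s),\qquad g_2=\tfrac16s^3+\tfrac14(s^2+s),\qquad g_3=\tfrac18s^4+\tfrac14s^3+\tfrac38(s^2+s).
\end{equation}
Using $\int_0^\infty s^je^{-2s}ds=j!/2^{j+1}$, the integrals $G_{ij}=\int_0^\infty s^ig_je^{-2s}ds$ are
\begin{equation}
G_{11}=\tfrac5{32},\quad G_{13}=\tfrac{21}{32},\quad G_{22}=\tfrac{19}{32},\quad G_{23}=\tfrac{51}{32},\quad G_{33}=\tfrac{621}{128},
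\end{equation}
and $\int_0^\infty s^2g_1^2e^{-2s}ds=\frac{81}{128}$. Collecting terms, we obtain
\begin{equation}
-\mathcal M(i\xi)=p\Big[1+\sum_{j=4}^8\frac{c_j}{p^j}+O(p^{-9})\Big],\label{exp}
\end{equation}
where
\begin{subequations}\label{cj}
\begin{align}
c_4&=\tfrac14\big(\lambda+\hat q_m^2\big),\\
c_5&=-\tfrac38\lambda\hat M,\\
c_6&=\tfrac12\lambda+\tfrac3{16}\lambda\hat Q^2+\tfrac5{32}(8-\mu^2)\hat q_m^2,\\
c_7&=-\tfrac{15}{16}\hat M\big[3\lambda+(3+2\hat\alpha)\hat q_m^2\big],\\
c_8&=\tfrac{45}8v_6-\tfrac{19}{32}v_2^2-\mu^2\hat q_m^2\big(\tfrac74+\tfrac{81}{64}\hat\alpha\big)-\hat q_e^2\hat q_m^2\big(\tfrac{19}{32}+\tfrac{51}4\hat b+\tfrac{621}8\hat b^2\big).
\end{align}
\end{subequations}
These formulas include $l=1$, where $\mu=0$.

As a check, the dipole equation in empty AdS has the solution $e^{-\xi x}(\xi-\tan x)$, whose logarithmic derivative at $x=0$ is $-\xi-1/\xi$. This corresponds to $c_4=1/2$, $c_6=1$ and $c_8=15/8$, in agreement with Eq.~\eqref{cj}.

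\subsection{Recovering the parameters}

By Theorem 1, neither determinant vanishes at $\omega=0$. Both have order at most two, so Hadamard's theorem gives
\begin{equation}
\mathcal M(\omega)=e^{P(\omega)}\frac{\prod_jE(\omega/\omega_j^{\rm N})}{\prod_jE(\omega/\omega_j^{\rm D})},\qquad E(\zeta)=(1-\zeta)e^{\zeta+\zeta^2/2},
\end{equation}
where $P$ is a polynomial of degree at most two. The condition $\mathcal M(i\xi)/\xi\to-1$ fixes $e^P$, since the exponential of a polynomial that tends to one along a ray is identically one. The two spectra therefore determine $\mathcal M$, with no prior knowledge of the temperature or of any parameter.

Restoring units in Eq.~\eqref{exp} gives $-\mathcal M(i\xi)=\xi+\lambda/(2L^2\xi)+O(\xi^{-3})$. This determines $L$. We may then set $L=1$ and read off $c_4,\dots,c_8$. The first three give
\begin{equation}
\hat q_m^2=4c_4-\lambda,\qquad \hat M=-\frac{8c_5}{3\lambda},\qquad \hat q_e^2=\frac{32c_6-16\lambda-5(8-\mu^2)\hat q_m^2}{6\lambda}-\hat q_m^2.
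\end{equation}

Recall from Eq.~\eqref{pos} that $\hat M>0$. If $q_m\ne0$, then $c_7$ is a nonconstant affine function of $\hat\alpha$ with known coefficients, so it determines $\hat\alpha$. If $q_m=0$, the same is true of $c_8$, whose slope is then $\frac{45}{16}\lambda\hat M^2$.

If $q_eq_m\ne0$, the only unknown left in $c_8$ is $\hat b$. Since $c_8$ is strictly decreasing for $\hat b\ge0$, it determines $\hat b$. Finally, $W_0=1/(1+\hat\alpha)$, and Eqs.~\eqref{hat} and \eqref{Lell} return the original parameters.

Conversely, reversing the sign of $q_e$ or $q_m$ is undone in Eq.~\eqref{sys} by reversing the sign of $y_1$ or $y_2$. If $q_eq_m=0$, then $\rho$, $\chi$ and $\tilde q$ do not depend on $\beta$, and neither does the system. The constant $\lambda_0$ does not appear in it at all. This proves our main result.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix any $l\ge1$. Two admissible black holes, possibly in theories with different couplings, have the same D and N spectra at this multipole if and only if they have the same values of}
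\begin{equation}
M,\qquad \ell,\qquad \alpha,\qquad q_e^2,\qquad q_m^2,
\end{equation}
\emph{and, when $q_eq_m\ne0$, the same value of $\beta$.}

\subsection{The dipole spectrum alone}

The standard spectrum by itself already separates the charges. Let $l=1$, and let $\omega_j$ be the N frequencies. The function $\Delta_{\rm N}$ now has order at most one. For real $\omega$ it satisfies $\Delta_{\rm N}(-\omega)=\overline{\Delta_{\rm N}(\omega)}$. As in Ref.~\cite{DIKZ}, Hadamard's theorem gives
\begin{equation}
|\Delta_{\rm N}(\omega)|^2=\Delta_{\rm N}(0)^2\prod_j\Big(1-\frac{\omega^2}{\omega_j^2}\Big).\label{had}
\end{equation}

Let $\mathbf M=J'J^{-1}$ at $x=0$, and let ${\rm Im}\,\mathbf M=(\mathbf M-\mathbf M^\dagger)/2i$. Flux conservation reads $J^\dagger({\rm Im}\,\mathbf M)J=\omega$, so $|\det J(0)|^2=\omega^2/\det{\rm Im}\,\mathbf M$. Also $|\Gamma(1-\nu)|^{-2}=(\kappa/\pi\omega)\sinh(\pi\omega/\kappa)$. Hence
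\begin{equation}
|\Delta_{\rm N}|^2=4T^2\sinh^2\Big(\frac\omega{2T}\Big)\frac{|\mathbf M_{22}|^2}{\det{\rm Im}\,\mathbf M}.\label{flux}
\end{equation}

Rotating $(y_1,y_2)$ through the angle $\chi/2$ removes the first derivatives from Eq.~\eqref{sys}. It leaves $\mathbf M$ unchanged, because $\chi(0)=\chi'(0)=0$. The result is a matrix Schr\"odinger equation with a smooth real symmetric potential $V=2/L^2+V_2x^2+O(x^3)$, where
\begin{equation}
(V_2)_{11}=\frac2{L^4}+\frac{q_e^2}{W_0L^6},\qquad (V_2)_{22}=\frac2{L^4}+\frac{q_m^2}{W_0L^6}.
\end{equation}
The potential and all its derivatives decay exponentially as $x\to\infty$. The usual Volterra iteration therefore gives an asymptotic series in $1/\omega$ for the ingoing solution on the real axis. Its logarithmic derivative obeys the Riccati equation $\mathbf M'+\mathbf M^2=V-\omega^2$, which at $x=0$ yields
\begin{equation}
\mathbf M=i\omega_L\Big[1+\frac{V_2}{4\omega_L^4}+O(\omega^{-5})\Big],\qquad \omega_L=\sqrt{\omega^2-2/L^2}.
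\end{equation}
The last factor in Eq.~\eqref{flux} is thus $1+[(V_2)_{22}-(V_2)_{11}]/4\omega^4+O(\omega^{-5})$. Comparing with Eq.~\eqref{had}, we arrive at the following formula.

\medskip\noindent\textbf{Theorem 3.} \emph{There is a constant $c>0$ such that the dipole frequencies with the standard boundary conditions satisfy, as $\omega\to+\infty$,}
\begin{equation}
\prod_j\Big(1-\frac{\omega^2}{\omega_j^2}\Big)=c\,\sinh^2\Big(\frac\omega{2T}\Big)\Big[1-\frac{q_e^2-q_m^2}{4W_0L^6\omega^4}+O(\omega^{-5})\Big].
\end{equation}

The growth of the product fixes $T$ and $c$, and the next term fixes $(q_e^2-q_m^2)/W_0L^6$. In a given theory, this single spectrum therefore determines $q_e^2-q_m^2$. In particular, exchanging two charges of unequal magnitude always changes it.

This remains true at $\beta=0$, where the exchange leaves the metric unchanged. The reason is that the standard boundary conditions act differently on $y_1$ and $y_2$, and so break the rotation between the charges. The sensitivity of AdS boundary conditions to duality is familiar from holographic transport \cite{HaHe}.

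\section{Conclusion}\label{sec5}

We have derived the exact odd-parity perturbation equations of the dyonic AdS black hole with quasi-topological electromagnetism in Horndeski gravity, and proved that their modes decay on admissible backgrounds. Two spectra at a single multipole determine the mass, each charge up to sign, the AdS radius and the Gauss-Bonnet coupling. They also determine the quasi-topological coupling whenever it enters the equations. The near equivalence of the charges found in Ref.~\cite{SG} belongs to the probe approximation and does not extend to the full spectrum.

Our results concern the odd-parity sector only. For $\lambda_0=0$, even-parity perturbations of the charged Maxwell solution are known to be unstable and strongly coupled \cite{KT}, and we make no claim about that sector for the regular profile \eqref{reg}. The reconstruction also uses complete spectra. Two questions remain open: how accurately finitely many modes fix the parameters, and whether the N spectrum alone fixes all of them.

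\end{document}
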